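\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{\mathfrak g}
\renewcommand\t{\mathfrak t}
\renewcommand\a{\mathfrak a}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\GG{\mathbb G}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\OO{\mathcal O}
\newcommand\V{\mathcal V}
\newcommand\Ab{\overline{\mathcal A}}
\newcommand\Kb{\overline K}
\newcommand\Kt{\widetilde K}
\newcommand\hl{\widehat\lambda}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\quo{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
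\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[The Harish-Chandra isomorphism]{The Harish-Chandra isomorphism for quantum Hamiltonian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let a connected reductive group $G$, or the corresponding formal
quantum group, act with a quantum moment map on a quantization $\A$
of a normal generically symplectic affine variety $X$. We prove that
all regular functions algebraic over the invariant moment map lift
canonically to central elements of $\A^G$. Under a mild condition on
closed orbits this identifies the center of $\A^G$. In particular,
for any filtered quantization of a conical symplectic singularity,
the center is the algebra of Weyl group invariants on the Cartan
space of $X$.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}
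This paper is about the center of the algebra of invariants of a
reductive group, or of a quantum group, acting on a quantized Poisson
variety. The base field $\K$ has characteristic zero and is
algebraically closed.

Let $G$ be a connected reductive group and $X$ a Hamiltonian
$G$-variety. Losev, \cite{Lo1}, attached to $X$ a Cartan space $\a_X$,
a Weyl group $W_X$ acting on it, and weight and root lattices. For
good conical $X$ the Poisson center of $\K[X]^G$ equals
$\K[\a_X]^{W_X}$, see \cite{Lo2}. This algebra can be strictly larger
than the image of $\K[\g]^G$: for instance, the Casimir function may
be a square on $X$. The question we address is whether the additional
central functions survive quantization. In other words, does a
quantization have the same Weyl group as its classical limit?

For the left action of $G$ on $T^*G$ the answer is the theorem of
Harish-Chandra on the center of $U(\g)$. Knop, \cite{Kn1}, extended
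that theorem to differential operators on smooth $G$-varieties. Losev,
\cite{Lo3}, treated Fedosov quantizations of smooth affine symplectic
varieties, using the symplectic slice theorem and local uniqueness of
star-products. For much more general algebras Kitagawa, \cite{Ki},
proved that the center of $U(\g)$ is supported on affine subspaces.
This gives a quantum Cartan space, but does not determine the center
of the invariants. For quantum groups there is the theorem of Letzter,
\cite{Le}, on quantum symmetric spaces.

Many of the algebras met in representation theory quantize
\emph{singular} varieties. Examples are the Dixmier algebras of the
orbit method, central reductions of finite W-algebras and spherical
symplectic reflection algebras. We answer the question for all of them
at once. Let $A$ be any filtered quantization of a conical symplectic
singularity $X$, with a Hamiltonian action of $G$. We construct a
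canonical isomorphism
$$\K[\a_X]^{W_X}\xrightarrow{\ \sim\ }\text{the center of }A^G.$$
Under it the center of $U(\g)$ acts by restriction to a translate
$\a_X+\rho_A$ of the Cartan space (Theorem \ref{Thm:filt}). If the
smooth locus of $X$ is simply connected, then the center is a
polynomial algebra.

This is a special case of our main result, Theorem \ref{Thm:main}.
There $X$ is any normal affine Poisson variety that is symplectic on
an open subset, the quantization is an arbitrary formal one, and the
symmetry is either $G$ or its Drinfeld--Jimbo deformation. To our
knowledge, no general theorem of this kind was available either for
singular varieties or for quantum groups. The theorem has two
limitations. The quantum parameter is formal, and $X$ must be normal
and affine. Thus we recover neither Letzter's theorem for generic $q$
nor Knop's theorem for non-affine varieties. Example \ref{Ex:Whit}
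shows that affineness cannot be dropped.

It is not hard to lift a central function over an open subset of $X$,
by Hensel's lemma, as in \cite{Lo3}. The lift looks like
$\sqrt{y^2+\hbar g}$, and a priori its coefficients have poles of
growing order along $y=0$. We remove the poles by showing that the
adjoint action of the lift is the semisimple part of a regular
derivation. No slice theorem and no classification is needed.

The paper is organized as follows. Sections \ref{SECTION_notation} and
\ref{SECTION_prelim} set up the two kinds of quantum Hamiltonian
actions in a uniform language. In Section \ref{SECTION_crossec} we
diagonalize the quantum moment map (Proposition \ref{Prop:cross}).
This plays the role that cross-sections play in \cite{Lo1}. Section
\ref{SECTION_div} describes the invariant moment map along divisors of
$X$. The main theorem is stated and proved in Section
\ref{SECTION_main}. In Section \ref{SECTION_appl} we pass to filtered
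quantizations. We also show there that the root lattice of an affine
Hamiltonian variety is governed by a root system.

\section{Notation and conventions}\label{SECTION_notation}
Fix a maximal torus $T\subset G$ and an invariant form on $\g$ that is
rational and positive definite on $\t(\Q)$. We use it to identify $\g$
with $\g^*$ and $\t$ with $\t^*$. We treat in parallel the
\emph{additive} case (actions of $G$) and the \emph{multiplicative}
case (actions of the quantum group). Where two meanings are listed
below, they refer to these two cases.
\begin{longtable}{p{2.4cm} p{9.2cm}}
$W$& the Weyl group of $G$.\\
$\GG$& the variety $\g$, resp., $G$.\\
$\TT$& the algebraic group $\t$, resp., $T$. We write it additively.
For topologically nilpotent $\xi$ and $x\in T$, the sum $x+\xi$ means
$x\exp\xi$.\\
$Z$& the algebra $\K[\GG]^G=\K[\TT]^W$.\\
coordinate& a linear function on $\t$ defined over $\Q$, resp., a
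character of $T$.\\
$\langle\ell,\nu\rangle$& the value at $\nu\in\t$ of the differential
of a coordinate $\ell$.\\
flat& a coset in $\TT$ of a rational subspace, resp., of a subtorus.\\
$\partial_\nu$& the invariant vector field on $\TT$ given by
$\nu\in\t$.\\
$\tau,\hbar,k$& a formal variable, its power $\hbar=\tau^d$ with
$d\geqslant1$, and the field $\K((\tau))$.\\
$\OO_{X,Y}$& the local ring of $X$ at the generic point of $Y$.\\
$X^{reg}$& the smooth locus of $X$.
\end{longtable}

\section{Preliminaries}\label{SECTION_prelim}
A \emph{quantization} of a commutative algebra $B$ is a flat,
$\tau$-adically complete $\K[[\tau]]$-algebra $\B$ with $\B/\tau\B=B$
and $[\B,\B]\subset\hbar\B$. The operation $\hbar^{-1}[\cdot,\cdot]$
induces a Poisson bracket on $B$. The \emph{symbol} of $\tau^jb$,
where $b\in\B\setminus\tau\B$, is the image of $b$ in $B$. Adjoining a
root of $\tau$ to a quantization gives a quantization, with a larger
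$d$.

An algebra is \emph{ind-\'etale} over $B$ if it is a filtered colimit
of \'etale $B$-algebras. The next lemma is of a standard type, compare
\cite{PR}, \cite{WG}.

\begin{Lem}\label{Lem:etale}
Let $\B$ be a quantization of $B$, and $B'$ an ind-\'etale
$B$-algebra.
\begin{enumerate}
\item The map $B\to B'$ lifts to a homomorphism from $\B$ to some
quantization $\B(B')$ of $B'$.
\item Let $\varphi:\B\to\mathcal C$ be a homomorphism of
quantizations. Any extension of $\varphi\bmod\tau$ to $B'$ lifts to a
unique extension of $\varphi$ to $\B(B')$.
\item In the situation of (2), an element commuting with $\varphi(\B)$
commutes with the image of $\B(B')$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $M$ be a $B'$-module, viewed as a symmetric bimodule. By flatness,
$HH^*(B,M)=\operatorname{Ext}^*_{B'\otimes B'}(B'\otimes_BB',M)$. The
kernel of $B'\otimes_BB'\to B'$ is generated by idempotents, so its
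localization at each point of the diagonal is zero. Hence the
restriction $HH^*(B',M)\to HH^*(B,M)$ is bijective.

Now argue order by order in $\tau$. In (1), the obstruction to
extending the deformation of $B'$ lies in $HH^3(B',B')$ and restricts
to zero. The obstruction to extending the homomorphism lies in
$HH^2(B,B')$ and is removed by changing the deformation. Commutativity
modulo $\hbar$ persists, since a biderivation of $B'$ vanishing on $B$
is zero. Assertion 2 follows in the same way from the bijections in
degrees 2 and 1. For assertion 3, conjugate by $1+\tau c$, where $c$
is the given element, and use uniqueness.
\end{proof}

Let $U$ be $U(\g)[[\tau]]$ in the additive case, and the
Drinfeld--Jimbo algebra over $\K[[\tau]]$ with $q=e^{\hbar/2}$ in the
multiplicative case. Let $U'\subset U$ be the $\K[[\tau]]$-subalgebra
generated by $\hbar\g$, resp., the reflection equation algebra of $G$.
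For a dominant weight $\kappa$ of $G$, let $V(\kappa)$ be the
$U$-module, free over $\K[[\tau]]$, that deforms the simple module
with highest weight $\kappa$. We use the following classical facts
(see \cite{D}, \cite{JL}, \cite{VV} for quantum groups).
\begin{itemize}
\item[(U1)] Only $0\in U$ annihilates all $V(\kappa)$. The module
$V(\kappa')\otimes V(\kappa)$ is a direct sum of modules
$V(\kappa+\nu)$, where $\nu$ is a weight of $V(\kappa')$.
\item[(U2)] $U'$ is stable under the adjoint action,
$\Delta(U')\subset U\otimes U'$, and $U'/\tau U'=\K[\GG]$.
\item[(U3)] The inclusion $Z\subset\K[\GG]$ lifts to a homomorphism
$z\mapsto\widehat z$ to the invariants of $U'$, such that $\widehat z$
acts on $V(\kappa)$ by $z(\hbar(\kappa+\varrho))$. Here $\varrho$ is
half the sum of the positive roots.
\end{itemize}

\begin{defi}\label{Def:ham}
Let $X$ be an irreducible affine variety and $R=\K[X]$. A
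\emph{quantum Hamiltonian algebra} over $X$ is a quantization $\A$ of
$R$ together with
\begin{itemize}
\item[(Q1)] a structure of a $U$-module algebra, such that $\A$ is the
completion of a direct sum $\A^{fin}$ of modules $V(\kappa)$;
\item[(Q2)] an equivariant homomorphism $\Phi:U'\to\A$ such that
$\Phi(u)a=\sum(u_{(1)}a)\Phi(u_{(2)})$ for all $u\in U'$, $a\in\A$.
\end{itemize}
\end{defi}

In the additive case (Q2) says that $[\Phi(\hbar\xi),a]=\hbar\,\xi a$
for $\xi\in\g$. In the multiplicative case it is the definition of a
quantum moment map from \cite{VV}; for examples see \cite{J},
\cite{S}.

Modulo $\tau$ we get an action of $G$ on $X$, an equivariant
\emph{moment map} $\mu:X\to\GG$, and the \emph{invariant moment map}
$\psi:X\to\TT/W$. The Hamiltonian vector fields of the functions
$\mu^*f$ span the tangent space $\g_*x$ to the orbit of $x$. In the
multiplicative case this holds when $\mu(x)$ lies in the big Gauss
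cell, over which $\mu$ is a Poisson--Lie moment map, see \cite{S}.

We write $\A^G$ for the algebra of $U$-invariants, and $\Phi(z)$ for
$\Phi(\widehat z)$. By (Q1), $\A^G$ is a quantization of $R^G$. By
(Q2), $\Phi(Z)$ lies in its center. For $U(\g)$ the next lemma goes
back to Kostant, \cite{Ko}, and Bernstein and Gelfand, \cite{BG}.

\begin{Lem}\label{Lem:Kostant}
For any $a\in\A^{fin}$ there is a finite set $\Omega\subset\t(\Q)$
with the following property. If
$\sum_iz_i'\otimes z_i''\in k[\TT\times\TT]^{W\times W}$ vanishes on
the graphs $\{(y+\hbar\nu,y)\}$ for all $\nu\in\Omega$, then
$\sum_i\Phi(z_i')a\Phi(z_i'')=0$.
\end{Lem}
\begin{proof}
Let $V\ni a$ be a finite sum of modules $V(\kappa)$, and $\Omega$ the
set of its weights. By (U1) and (U3), the element
$P=\sum_i\Delta(\widehat z'_i)(1\otimes\widehat z''_i)$ annihilates
every $V\otimes V(\kappa)$. So its image in
$\operatorname{End}(V)\otimes U'[\tau^{-1}]$ is zero. By (Q2), the sum
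in question is the image of $P(a\otimes1)$ under
$b\otimes u\mapsto b\Phi(u)$.
\end{proof}

\section{Quantum cross-sections}\label{SECTION_crossec}
From now on $\A$ is a quantum Hamiltonian algebra over $X$. We assume
that $X$ is \emph{normal} and \emph{generically symplectic}, that is,
its Poisson bivector $\pi$ is nondegenerate at a general point.

Put $K=\K(X)$ and fix an algebraic closure $\Kb$. Choose a point
$\lambda\in\TT(\Kb)$ with $z(\lambda)=\psi^*z$ for all $z\in Z$. It is
unique up to $W$. So $\Kt:=K(\lambda)$ is a Galois extension of $K$.

\begin{defi}\label{Def:inv}
The \emph{Cartan space} $\a=\a_X\subset\TT$ is the Zariski closure of
$\lambda$ over $\K$. The \emph{Weyl group} is $W_X=\Gal(\Kt/K)$. An
element $u\in\Kb^\times$ is an \emph{eigenfunction of weight}
$\nu\in\t(\Q)$ if
\begin{equation}\label{eq:eigen}
\{f(\lambda),u\}=(\partial_\nu f)(\lambda)\,u\quad\text{for all }f\in\K[\TT].
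\end{equation}
The \emph{weight lattice} $\X_X$ is the group of weights of
eigenfunctions lying in $\Kt$.
\end{defi}

We identify $\K(\a)$ with $\K(\lambda)\subset\Kt$. The group $W_X$
acts faithfully on $\a$, by transformations induced by elements of
$W$.

\begin{Rem}
In the additive case these are the invariants of \cite{Lo1}, Section
6, of the symplectic locus of $X$. Indeed, let $X_L$ be a
cross-section for the principal centralizer $L$. The morphism
$G*_LX_L\to X$ is generically Galois with group $N_G(L,X_L)/L$, and
one can take $\lambda([g,x])=\mu(x)_s$. So $\Kt=\K(G*_LX_L)$. The
Hamiltonian flows of the coordinates of $\lambda$ are given by the
action of $Z(L)^\circ$ on $X_L$.
\end{Rem}

Put $\Ab=\A(\Kb)$ and $\D=\Ab[\tau^{-1}]$. The latter is a complete
discretely valued skew field.

\begin{Lem}\label{Lem:lambda}
After adjoining a root of $\tau$, there is a homomorphism
$\K[\TT]\to\Ab$, $f\mapsto f(\hl)$, that lifts $f\mapsto f(\lambda)$
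and extends $\Phi|_Z$. An element commuting with $\Phi(Z)$ commutes
with all $f(\hl)$. Any extension of $\Phi|_Z$ to $\K[\TT]$ is of the
form $f\mapsto f(w\hl)$ with $w\in W$.
\end{Lem}
\begin{proof}
The closed subfield of $\D$ generated by $k$ and $\Phi(Z)$ is
commutative and has $\tau$ as a uniformizer. By Cohen's theorem, it
equals $F((\tau))$ for some field $F\supset\K$. Reduction modulo
$\tau$ embeds $F$ into $\Kb$. By Lemma \ref{Lem:etale}, the inclusion
$F\subset\Ab$ extends to the algebraic closure $\overline F$. Since
$\K[\TT]$ is finite over $Z$, Puiseux's theorem extends $\Phi|_Z$ to a
homomorphism $\K[\TT]\to\overline F[[\tau^{1/e}]]$. Applying an
element of $W$, we make it a lift of $\lambda$.

An element commuting with $\Phi(Z)$ commutes with $F$, and hence with
$\overline F$. In particular, any other extension commutes with $\hl$.
So the two extensions are points of $\TT$ over one commutative field,
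with the same image in $\TT/W$.
\end{proof}

Until the end of the section we denote the adjoined root again by
$\tau$. For $\nu\in\t(\Q)$ put
$$\D_\nu=\{b\in\D\mid f(\hl)\,b=b\,f(\hl+\hbar\nu)\text{ for all }f\in\K[\TT]\}.$$

\begin{Prop}\label{Prop:cross}
$\A^{fin}\subset\bigoplus_\nu\D_\nu$.
\end{Prop}
\begin{proof}
Fix $a\in\A^{fin}$. Let $\widehat W$ be the group of all
transformations $x\mapsto wx+\hbar\nu$ of $\TT$ over $k$, where
$w\in W$ and $\nu\in\t(\Q)$.

{\it Step 1.} Let $E\subset\D$ be the field generated by $k$ and
$\hl$. The algebra $E[\TT]=k[\TT]\otimes_kE$ acts on $\D$ by
$(f\otimes c)b=f(\hl)bc$. Through $f\otimes g\mapsto f\otimes g(\hl)$,
so does $k[\TT\times\TT]$. The module $M=E[\TT]a$ is annihilated by
the radical ideal $J\subset k[\TT\times\TT]^{W\times W}$ described in
Lemma \ref{Lem:Kostant}. The zero set of $J$ in $\TT\times\TT$ is a
finite union of graphs $\{(\sigma y,y)\}$ with $\sigma\in\widehat W$.
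Hence $M$ is a finite direct sum of finite dimensional modules, each
supported at one point $\sigma\hl\in\TT(E)$. Let $M'\ne0$ be such a
summand. It suffices to show that $M'\subset\D_\nu$ for some $\nu$.

{\it Step 2.} There is a nonzero $b_0\in M'$ with
$f(\hl)b_0=b_0f(\sigma\hl)$ for all $f\in k[\TT]$. The automorphism
$\theta(c)=b_0^{-1}cb_0$ of $\Ab$ is the identity modulo $\tau$, and
$\theta^n(f(\hl))=f(\sigma^n\hl)$. For $m=\#W$, the power $\sigma^m$
is the translation by $m\hbar\nu$ for some $\nu\in\t(\Q)$. Take
$f\in\K[\TT]$. Modulo any power of $\tau$, both $\theta^n(f(\hl))$ and
$f(\hl+n\hbar\nu)$ are polynomials in $n$. They agree when $m$ divides
$n$, and so for all $n$. Therefore $\sigma\hl=\hl+\hbar\nu$.

{\it Step 3.} It remains to exclude Jordan blocks. The stabilizer
$\Gamma\subset\widehat W$ of $\sigma\hl$ contains no nontrivial
translation, so it is finite. For $g\in k[\TT]^\Gamma$ consider the
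function $\phi(x,y)=g(x)-g(\sigma y)$. It is invariant under the
stabilizer $H\subset W\times W$ of the point $p=(\sigma\hl,\hl)$. If
the graph of $\sigma'\in\widehat W$ passes through $p$, then
$\sigma'\sigma^{-1}\in\Gamma$, and so $\phi$ vanishes on this graph.
The morphism $\TT^2/H\to\TT^2/(W\times W)$ is \'etale at $p$, so $J$
generates a radical ideal in the local ring of $\TT^2/H$ at $p$. Thus
$\phi$ lies in this ideal and annihilates $M'$. That is,
$$g(\hl)\,b=b\,g(\sigma\hl)\quad\text{for all }b\in M'.$$
Finally, let $f\in k[\TT]$ be arbitrary and let $g$ be its average
over $\Gamma$. Then $g(\sigma\hl)=f(\sigma\hl)$. Applying
$\theta^{-1}$, we get $g(\hl)=f(\hl)$. So the displayed equality holds
for $f$ as well.
\end{proof}

For $a\in\Ab$ put $\delta_a=\hbar^{-1}\ad a$ in the additive case. In
the multiplicative case put $\delta_a=\hbar^{-1}\log\Ad a$, for
invertible $a$. This is a derivation of $\Ab$. For a coordinate $\ell$
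we abbreviate $\delta_{\ell(\hl)}$ to $\delta_\ell$. It acts on
$\D_\nu$ by the rational number $\langle\ell,\nu\rangle$. Therefore
the components of an element $a\in\A^{fin}$ are obtained from $a$ by
applying polynomials in the $\delta_\ell$ with rational coefficients.
In particular, they lie in $\Ab$.

For $U(\g)$, the last assertion below should be compared with
\cite{Ki}.

\begin{Cor}\label{Cor:flat}
\begin{enumerate}
\item Every element of $R$ is a finite sum of eigenfunctions lying in
$\Kt$. The group $\X_X$ is a lattice.
\item $\a$ is a flat. Its tangent space $\a_0\subset\t$ is spanned by
$\X_X$.
\item There is a unique $\rho\in\a_0^\perp\otimes\tau\K[[\tau]]$ such
that $\hl-\rho$ is a point of $\a$.
\end{enumerate}
\end{Cor}
\begin{proof}
The symbol of a nonzero element of $\D_\nu$ is an eigenfunction of
weight $\nu$. The derivations $\delta_\ell\bmod\tau$ preserve $\Kt$.
This gives the first claim. It follows that $\Kt$ is generated over
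$\K(\a)$ by finitely many eigenfunctions, and their weights generate
$\X_X$.

Let $\nu$ be the weight of an eigenfunction in $\Kb$. By
(\ref{eq:eigen}), $\partial_\nu$ is tangent to $\a$. On the other
hand, if a coordinate $\ell$ annihilates $\X_X$, then $\ell(\lambda)$
Poisson commutes with $R$. Since $X$ is generically symplectic,
$\ell(\lambda)$ is constant. These two facts give assertion 2. They
also show that $\D_\nu=0$ unless $\nu\in\a_0$.

So if $\ell$ annihilates $\a_0$, then $\ell(\hl)$ commutes with
$\A^{fin}$. An element with this property has a constant symbol. By
successive subtraction, it lies in $\K[[\tau]]$. The scalars
$\ell(\hl)$ determine $\rho$.
\end{proof}

\section{Divisors}\label{SECTION_div}
In this section $D\subset X$ is a prime divisor and $v$ is a valuation
of $\Kb$ extending the order of vanishing along $D$.

Choose \'etale coordinates $t,x_2,\ldots,x_n$ at the generic point of
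$D$, with $t$ an equation of $D$. We can embed $\Kb$ into the field of
Puiseux series in $t$ over $\overline{\K(x_2,\ldots,x_n)}$ so that $v$
becomes the order in $t$. The elements of $\Kb$ that are ordinary
power series form the strict henselization $\OO$ of $\OO_{X,D}$.

The algebra $\K[\a]$ is integral over $R$, so $v$ has a center
$Y\subset\a$. Let $I\subset W_X$ be the inertia group of $v|_{\Kt}$.
It is cyclic and fixes $Y$ pointwise, and $v$ takes integer values on
$\Kt^I$. In the additive case, related statements about $X\quo G$ are
proved by a different method in \cite{Lo2}, Theorems 1.2.3 and 1.2.5.

\begin{Prop}\label{Prop:div}
Suppose $Y\ne\a$.
\begin{enumerate}
\item $\pi$ is nondegenerate at a general point of $D$.
\item $Y$ has codimension one in $\a$. Its pointwise stabilizer in
$W_X$ is trivial or generated by a reflection of order two.
\item A local equation of $Y$ is a uniformizer of $v|_{\Kt}$.
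\end{enumerate}
\end{Prop}
\begin{proof}
For a 1-form $\beta$ over $\Kb$, let $v(\beta)$ be the least valuation
of its coefficients in the basis $dt/t,dx_2,\ldots,dx_n$. Then
$v(df/f)\geqslant0$ for all $f\ne0$. Write
$\pi=\partial_t\wedge\eta+\pi'$, where $\eta$ and $\pi'$ involve only
the $\partial_{x_i}$ and have coefficients in $\OO_{X,D}$. The field
$\partial_t$ occurs at most once in each term of $\pi$ and of
$\pi\wedge\pi$. Hence
\begin{equation}\label{eq:ineq}
\begin{split}
v(\pi(\beta_1,\beta_2))&\geqslant v(\beta_1)+v(\beta_2)-1,\\
v((\pi\wedge\pi)(\beta_1,\ldots,\beta_4))&\geqslant v(\beta_1)+\ldots+v(\beta_4)-1.
\end{split}
\end{equation}
If $\eta$ is divisible by $t$, then the summand $-1$ can be omitted.

Let $\mathcal E$ be the $\K$-span of the forms $du/u$ for all
eigenfunctions $u\in\Kt$. It is $W_X$-stable, and $v\geqslant0$ on it.
For $\beta\in\mathcal E$ there is $\nu\in\a_0$ such that
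$\pi(df,\beta)=\partial_\nu f$ for all $f\in\K(\a)$. By Corollary
\ref{Cor:flat}, every $\nu\in\a_0$ occurs in this way.

{\it Assertion 1.} Take $y\in\K[\a]$ vanishing on $Y$, with $dy\ne0$
at a general point of $Y$. Take $\beta\in\mathcal E$ such that
$\pi(dy,\beta)$ is nonzero on $Y$. Then $v(\pi(dy/y,\beta))=-v(y)<0$.
So $\eta$ is not divisible by $t$, and
\begin{equation}\label{eq:vy}
0<v(y)\leqslant1.
\end{equation}
Thus $D$ is not a Poisson subvariety. But Hamiltonian vector fields
preserve the degeneracy divisor of $\pi$, so all its components are
Poisson subvarieties.

{\it Assertion 2.} Assume that the codimension is at least two. Choose
$I$-eigenvectors $y_1,y_2\in\K[\a]$ that vanish on $Y$ and have
independent differentials at its general point. Next choose
$I$-eigenvectors $\beta_1,\beta_2\in\mathcal E$ such that
$\det(\pi(dy_i,\beta_j))$ is nonzero on $Y$. After renumbering, both
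functions $\pi(dy_j,\beta_j)$ are nonzero on $Y$. They are
$I$-eigenvectors, and $I$ fixes $Y$ pointwise, so they are
$I$-invariant. Hence the forms $y_j\beta_j$ are $I$-invariant. So
$v(y_j\beta_j)$ is a positive \emph{integer}. By (\ref{eq:ineq}), the
function
$$(\pi\wedge\pi)(dy_1,dy_2,\beta_1,\beta_2)=
(\pi\wedge\pi)(dy_1/y_1,dy_2/y_2,y_1\beta_1,y_2\beta_2)$$
has valuation at least 1. But $\{y_1,y_2\}=0$, so this function is a
nonzero constant multiple of our determinant, which has valuation 0.
This is a contradiction.

An element of $W_X$ fixing $Y$ pointwise is determined by its linear
part. The linear part is an orthogonal transformation of $\a_0(\Q)$
fixing a hyperplane. This gives the rest of assertion 2.

{\it Assertion 3.} If $I$ is trivial, then $v(y)=1$ by (\ref{eq:vy}).
Otherwise $v(\Kt^\times)=\frac12\Z$, and we can choose $y$
anti-invariant under $I$. Then $v(y)\in\frac12+\Z$, and (\ref{eq:vy})
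gives $v(y)=\frac12$.
\end{proof}

Let $L$ now denote the algebraic closure of $\K(\a)$ in $\Kt$, and let
$\V\subset L$ be the valuation ring of $v|_L$.

\begin{Cor}\label{Cor:div}
\begin{enumerate}
\item $\V$ is ind-\'etale over $\OO_{\a,Y}$.
\item If $X^{reg}$ has no nontrivial finite \'etale coverings, then
$W_X$ is generated by reflections.
\end{enumerate}
\end{Cor}
\begin{proof}
If $Y=\a$, then $\V=L$ is a finite extension of $\K(\a)$. Otherwise
$\OO_{\a,Y}\subset\V$ are discrete valuation rings with a common
uniformizer, and the extension of fraction fields is finite. This
proves assertion 1.

The inertia groups $I$, for all $D$ and $v$, generate a normal
subgroup $W'\subset W_X$, which is generated by reflections. By purity
of the branch locus, $\Kt^{W'}$ defines an \'etale covering of
$X^{reg}$ with group $W_X/W'$.
\end{proof}

\section{The Harish-Chandra isomorphism}\label{SECTION_main}
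Put $Z_X=L\cap R$. This is the algebra of all regular functions on $X$
that are algebraic over $\psi^*Z$. Since $X$ is normal and $G$ is
connected,
$$\K[\a]^{W_X}\subset Z_X\subset R^G.$$
A \emph{shift} is an element
$\rho\in\a_0^\perp\otimes\tau^{1/e}\K[[\tau^{1/e}]]$, for some $e$.
For a function $h$ on $\TT$, let $h_\rho$ denote the series
$x\mapsto h(x+\rho)$ of functions on $\a$.

We will also use the following condition.
\begin{itemize}
\item[($*$)] There is an irreducible closed $G$-stable Poisson
subvariety $X_1\subset X$ such that the closed orbits meeting the
smooth symplectic locus of $X_1$ have dense image in $X\quo G$.
\end{itemize}
It holds, with $X_1=X$, if general orbits are closed. In the additive
case it holds whenever $X$ has finitely many symplectic leaves, with
the closure of a suitable leaf as $X_1$.

\begin{Thm}[The Harish-Chandra isomorphism]\label{Thm:main}
Let $\A$ be a quantum Hamiltonian algebra, additive or multiplicative,
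over a normal generically symplectic affine variety $X$.
\begin{enumerate}
\item There is a unique homomorphism of $\K[[\tau]]$-algebras
$$\gamma:Z_X[[\tau]]\to\A$$
that lifts the inclusion $Z_X\subset R$ and has the following
property. For some shift $\rho$ and all $z\in Z$,
$$z_\rho\in\K[\a]^{W_X}[[\tau]]\quad\text{and}\quad\Phi(z)=\gamma(z_\rho).$$
The shift is unique up to the pointwise stabilizer of $\a$ in $W$.
\item $\gamma$ embeds $Z_X[[\tau]]$ into the center of $\A^G$.
\item Under condition $(*)$, $Z_X$ is the Poisson center of $R^G$, and
$\gamma$ is an isomorphism onto the center of $\A^G$.
\end{enumerate}
\end{Thm}

We first construct $\gamma$ over the generic point of $X$, and then
prove that it has no poles. We adjoin a root of $\tau$ as in Lemma
\ref{Lem:lambda} and keep the notation $\tau,\A$ for the extended
objects. Let $\mathcal G$ be the product of $\Gal(\Kb/K)$ and the
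cyclic Galois group of this extension of scalars. It acts on
$L[[\tau]]$ and, by Lemma \ref{Lem:etale}, on $\Ab$. It fixes
$\Phi(Z)$.

\begin{Lem}\label{Lem:generic}
There is a unique homomorphism $\gamma:L[[\tau]]\to\Ab$ lifting the
inclusion $L\subset\Kb$ such that $\gamma(z_\rho)=\Phi(z)$ for some
shift $\rho$ and all $z\in Z$. It is $\mathcal G$-equivariant. The
shift is unique up to the pointwise stabilizer of $\a$ in $W$. Every
element of $W_X$ is induced by an element of $W$ that fixes $\rho$.
\end{Lem}
\begin{proof}
Take $\rho$ from Corollary \ref{Cor:flat} and put
$\gamma(f)=f(\hl-\rho)$ for $f\in\K[\a]$. Extend $\gamma$ to
$L[[\tau]]$ by Lemma \ref{Lem:etale}. Then
\begin{equation}\label{eq:gamma}
\gamma(h_\rho)=h(\hl)\quad\text{for all }h\in\OO_{\TT,\a}.
\end{equation}

Let $(\gamma',\rho')$ be another such pair. By Lemma \ref{Lem:lambda},
there is $w\in W$ with $\gamma'(h_{\rho'})=h(w\hl)$ for all
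$h\in\K[\TT]$. Modulo $\tau$ this gives $w\lambda=\lambda$, so $w$
fixes $\a$ pointwise. Hence $w\hl=(\hl-\rho)+w\rho$. A decomposition
into a point of $\a$ and a shift is unique. So $\rho'=w\rho$, and
$\gamma'=\gamma$ on $\K[\a]$, hence on $L$.

Let $g\in\mathcal G$, and let $g\lambda=w\lambda$ with $w\in W$. Then
$g(z_\rho)=z_{\rho'}$ for the shift $\rho'=w^{-1}g(\rho)$. So
$(g\gamma g^{-1},\rho')$ is a pair as above, and
$g\gamma g^{-1}=\gamma$. If $g\in\Gal(\Kb/K)$, then $g(\rho)=\rho$,
and we get $w^{-1}\rho=w'\rho$ for some $w'$ fixing $\a$ pointwise.
The element $ww'$ fixes $\rho$ and acts on $\a$ as $w$ does.
\end{proof}

\begin{Prop}\label{Prop:regular}
For any $D$ and $v$ as in Section \ref{SECTION_div} we have
$\gamma(\V\cap K)\subset\A(\OO)$.
\end{Prop}
\begin{proof}
Let $S\subset W_X$ be the inertia group of $\V$ for the action of
$W_X$ on $L$. It contains $I$, so $\V^S\subset\OO$. It fixes $Y$
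pointwise, so by Proposition \ref{Prop:div} it has order at most two.

{\it Case 1: $Y=\a$, or $S$ is nontrivial.} Let $W_Y\subset W$ be the
pointwise stabilizer of $Y$. Put
$$B=\OO_{\TT,Y}^{W_Y},\qquad B'=\OO_{\a,Y}^S.$$
The restriction $B\to B'$ is a finite homomorphism of local rings, and
both residue fields equal $\K(Y)$. We claim that it is surjective. For
$Y=\a$ this is clear. Otherwise $B'$ is a discrete valuation ring. By
Nakayama's lemma, we need an element of $B$ whose restriction to $\a$
vanishes along $Y$ to order exactly two.

Let $\TT'$ be the component of $\TT^{W_Y}$ containing $Y$, and put
$\t'=(\t^{W_Y})^\perp$. Using the coordinates that are constant on
$\TT'$, we construct a morphism $p:\TT\to\t'$ that vanishes on $\TT'$
and whose differential along $\TT'$ is the orthogonal projection. By
averaging we make $p$ equivariant under $W_Y$. Let
$\alpha\in\a_0(\Q)$ be a nonzero vector negated by the reflection in
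$S$. This reflection is induced by an element of $W_Y$, so
$\alpha\in\t'$. The function $(p,p)\in B$ vanishes along $Y$ to order
at least two, and $\partial_\alpha^2(p,p)=2(\alpha,\alpha)\ne0$ on
$Y$. The claim is proved.

By the last assertion of Lemma \ref{Lem:generic}, $h\mapsto h_\rho$
maps $B[[\tau]]$ to $B'[[\tau]]$. This map is surjective, because it
is so modulo $\tau$. The algebra $B$ is ind-\'etale over $Z$, and
$h(\lambda)\in B'\subset\OO$ for $h\in B$. So Lemma \ref{Lem:etale}
gives $h(\hl)\in\A(\OO)$ for $h\in B$. Now (\ref{eq:gamma}) shows that
$\gamma(B')\subset\A(\OO)$.

By Corollary \ref{Cor:div}, $\V^S$ is ind-\'etale over $B'$. (For
nontrivial $S$, both $\V/\V^S$ and $\OO_{\a,Y}/B'$ have ramification
index two.) Applying Lemma \ref{Lem:etale} once more, we get
$\gamma(\V^S)\subset\A(\OO)$. It remains to note that
$\V\cap K\subset\V^S$.

{\it Case 2: $Y\ne\a$ and $S$ is trivial.} Here $\V\subset\OO$. Fix a
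coordinate $\ell$. We show in three steps that $\ell(\hl)\in\A(\OO)$.

{\it Step 1.} Let $C\subset R^G$ be the integral closure of $\psi^*Z$
in $K$. Its fraction field is $L^{W_X}$. Since $Y$ is a divisor,
$\V\cap K$ is the localization of $C$ at a prime of height one. Since
$S$ is trivial, $\V$ is ind-\'etale over $\V\cap K$. Hence
$R^G\otimes_C\V$ is ind-\'etale over $R^G$. By Lemma \ref{Lem:etale},
the inclusion $\A^G\subset\A$ extends to a homomorphism
$$\A^G(R^G\otimes_C\V)\to\A(\OO)$$
whose image commutes with $\Phi(Z)$. So $\ell(\lambda)\in\V$ has a
lift $a\in\A(\OO)$ commuting with $\Phi(Z)$. In the multiplicative
case $a$ is invertible in $\A(\OO)$. By Lemma \ref{Lem:lambda}, $a$
commutes with $\ell(\hl)$. Therefore the derivations $\delta_a$ and
$\delta_\ell$ commute. They agree modulo $\tau$, and $\delta_a$
preserves $\A(\OO)$.

{\it Step 2.} We claim that $\delta_\ell(\A^{fin})\subset\A(\OO)$. By
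Proposition \ref{Prop:cross}, any $b\in\A^{fin}$ is a finite sum of
elements $b_c\in\Ab$ with $\delta_\ell b_c=cb_c$, $c\in\Q$. For any
$j$ we have
$$(\delta_a-c)^jb_c=(\delta_a-\delta_\ell)^jb_c\in\tau^j\Ab.$$
Choose $Q\in\Q[x]$ with $Q\equiv c$ modulo $(x-c)^j$ for each of these
$c$. Then $\delta_\ell b\equiv Q(\delta_a)b$ modulo $\tau^j$, and
$Q(\delta_a)b\in\A(\OO)$. The claim follows, since $j$ is arbitrary
and $\A(\OO)$ is closed in $\Ab$.

{\it Step 3.} Assume that $\ell(\hl)\notin\A(\OO)$. Then $\ell(\hl)$
equals $a_1+\tau^jg$, resp., $a_1(1+\tau^jg)$, where $a_1\in\A(\OO)$,
$j\geqslant1$, and the image $\bar g$ of $g\in\Ab$ in $\Kb$ is not in
$\OO$. For $b\in\A^{fin}$ with image $\bar b\in R$ we have
$$\delta_\ell b-\delta_{a_1}b\equiv\tau^j\{\bar g,\bar b\}\pmod{\tau^{j+1}}.$$
By Step 2, $\{\bar g,R\}\subset\OO$. By assertion 1 of Proposition
\ref{Prop:div}, it follows that $\partial_t\bar g\in\OO$. But a
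Puiseux series whose derivative is a power series is itself a power
series. So $\bar g\in\OO$, a contradiction.

Coordinates generate $\K[\TT]$. Thus $\hl$ is a point over $\A(\OO)$,
and so is $\hl-\rho$. That is, $\gamma(\K[\a])\subset\A(\OO)$. By
Corollary \ref{Cor:div} and Lemma \ref{Lem:etale},
$\gamma(\V)\subset\A(\OO)$.
\end{proof}

The remaining ingredient is classical. For the additive case compare
\cite{Lo2}, Theorems 1.2.7 and 1.2.9.

\begin{Lem}\label{Lem:center}
Under condition $(*)$, the Poisson center of $R^G$ is contained in
$Z_X$.
\end{Lem}
\begin{proof}
The union of all closed orbits is constructible. So there is an
irreducible $G$-stable locally closed subvariety $P\subset X_1$ that
consists of closed orbits, dominates $X\quo G$ and meets the
symplectic locus of $X_1$. Let $x\in P$ be a general point. In the
multiplicative case $\mu(x)$ lies in the big cell, because every
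conjugacy class meets that cell.

Let $f\in R^G$ be central. Its Hamiltonian vector field $\xi$ is
$G$-invariant, as one sees by lifting $f$ to $\A^G$. So $\xi_x$ is
fixed by the reductive group $G_x$, and it is annihilated by the
differentials of all invariants. The orbit $Gx$ is closed and $G$ is
reductive. Hence every $G_x$-invariant conormal vector to $Gx$ at $x$
is the differential of an invariant. It follows that
$\xi_x\in\g_*x$.

Since $X_1$ is symplectic at $x$, the covector $d_x(f|_{X_1})$ is
therefore pulled back under $\mu$. So $f|_P$ is algebraic over
$\K(\overline{\mu(P)})$. The coefficients of its minimal polynomial
are $G$-invariant. They are algebraic over $Z$, since each fiber of
$\GG\to\GG\quo G$ contains finitely many orbits. As $R^G$ embeds into
$\K[P]$, we get $f\in Z_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
{\it Assertion 1.} Let $f\in Z_X$. By Lemma \ref{Lem:generic},
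$\gamma(f)$ is $\mathcal G$-invariant. By Proposition
\ref{Prop:regular}, it lies in $\A(\OO)$ for all $D$ and $v$. Suppose
that $\gamma(f)=a+\tau^jg$ with $a\in\A$ and $g\in\Ab$. Then the image
of $g$ in $\Kb$ lies in $K\cap\OO=\OO_{X,D}$ for every $D$. As $X$ is
normal, this image lies in $R$. By induction on $j$,
$\gamma(f)\in\A$. Invariance under the cyclic factor of $\mathcal G$
shows that $\gamma(f)$ is defined before a root of $\tau$ is adjoined.

The series $z_\rho$ is $\mathcal G$-invariant, because $\gamma$ is
injective and equivariant. Any other homomorphism as in assertion 1
extends to $L[[\tau]]$ by Lemma \ref{Lem:etale}. So uniqueness follows
from Lemma \ref{Lem:generic}.

{\it Assertion 2.} The algebra $\A^G$ commutes with $\Phi(Z)$. Hence
it commutes with $\hl$ and with $\gamma(L)$. It remains to check that
$\gamma(f)$ is invariant. Let $K_0\subset\Kb$ be the algebraic closure
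of the fraction field of $R^G$. Since $\Phi(Z)\subset\A^G$, the
constructions of $\hl$ and $\gamma$ take place inside the subalgebra
$\A^G(K_0)\subset\Ab$. An element of $\A\cap\A^G(K_0)$ has its symbol
in $R\cap K_0=R^G$. By successive subtraction, it lies in $\A^G$.

{\it Assertion 3.} By assertion 2 and Lemma \ref{Lem:center}, $Z_X$ is
the Poisson center of $R^G$. So the symbol of any central element of
$\A^G$ lies in $Z_X$. Successive subtraction shows that $\gamma$ is
surjective.
\end{proof}

\begin{Ex}\label{Ex:Whit}
The theorem fails for sheaves of quantizations on non-affine
varieties. Let $G=\mathrm{SL}_2$, with the usual basis $e,h,f$ of
$\g$. Put $N=\exp(\K e)$ and $X=T^*(G/N)$. Then $\K[X]^G=\K[h]$, and
the Casimir function is a multiple of $h^2$. Quantize $X$ by
Hamiltonian reduction of $\hbar$-differential operators on $G$, at the
level where the quantum Hamiltonian of $e$ equals $\hbar$. An
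invariant lift $h+\hbar a+\ldots$ of $h$ would give $a\in\K[h,f]$ with
$h\,\partial a/\partial f$ a nonzero constant. This is impossible. So
here the invariant lift used in Step 1 of Case 2 does not exist.
\end{Ex}

\section{Filtered quantizations and root lattices}\label{SECTION_appl}
In this section we consider the additive case.

Let $A=\bigcup_{i\geqslant0}A_i$ be a filtered algebra with
$[A_i,A_j]\subset A_{i+j-d}$ and $\gr A=R=\K[X]$. A \emph{Hamiltonian
action} of $G$ on $A$ is a rational action by filtered automorphisms,
together with an equivariant map $\Phi:\g\to A_d$ such that
$[\Phi(\xi),a]=\xi a$. We extend $\Phi$ to $U(\g)$, and we identify
the center of $U(\g)$ with $\K[\t]^W$ by Harish-Chandra's theorem.

\begin{Thm}\label{Thm:filt}
Suppose that $X$ is normal and has finitely many symplectic leaves.
Then $\a_X$ is a linear subspace of $\t$, and the Poisson center of
$\K[X]^G$ is $\K[\a_X]^{W_X}$. There are an element
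$\rho_A\in\a_X^\perp$ and an isomorphism of filtered algebras
$$\gamma:\K[\a_X]^{W_X}\xrightarrow{\ \sim\ }\text{the center of }A^G$$
such that $\gr\gamma$ is the identity and
$\Phi(z)=\gamma\big(z(\,\cdot+\rho_A)|_{\a_X}\big)$ for all
$z\in\K[\t]^W$.
\end{Thm}
\begin{proof}
The completion $\A$ of the Rees algebra $\bigoplus_i\tau^iA_i$ is a
quantum Hamiltonian algebra, and condition $(*)$ holds.

The classical assertions are known from \cite{Lo2}, but they also
follow quickly from Section \ref{SECTION_div}. The flat $\a$ is a
cone, so it is a linear subspace. Extend the Euler derivation of $R$
to $\Kb$. It multiplies linear functions on $\a$ by $d$. Let $f$ be a
homogeneous element of the graded algebra $Z_X$, and put
$f'=\partial_{\nu_1}\cdots\partial_{\nu_j}f\in L$ with $\nu_i\in\a$.
By Corollary \ref{Cor:div}, all the rings $\V$ are stable under the
$\partial_\nu$. So the norm of $f'$ from $\Kt$ to $K$ lies in $R$. It
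has degree $\#W_X\cdot(\deg f-jd)$. Hence $f'=0$ for large $j$, and
$f$ is a polynomial on $\a$. Thus $Z_X=\K[\a]^{W_X}$.

The grading defines an action of $\K^\times$ on $\A$ and on
$Z_X[[\tau]]$. Let $(\gamma,\rho)$ be as in Theorem \ref{Thm:main}.
Conjugation by $c\in\K^\times$ gives another such pair, with the shift
$c^{-d}\rho(c\tau)$. By uniqueness, $\gamma$ is
$\K^\times$-equivariant, and these shifts form a finite set. Therefore
$\rho=\hbar\rho_A$ with $\rho_A\in\a^\perp$. The elements of degree
$i$ in $\A$ form the space $\tau^iA_i$. So we can set $\tau=1$ and
obtain a filtered embedding of $Z_X$ into the center of $A^G$. It is
surjective, since the leading term of a central element lies in $Z_X$.
\end{proof}

By Kaledin's theorem, \cite{Ka}, a variety with symplectic
singularities has finitely many leaves. So Theorem \ref{Thm:filt}
applies to every filtered quantization of a conical symplectic
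singularity. For example, let $\widetilde O$ be a covering of a
nilpotent orbit of a reductive group $\widetilde G$. The theorem
applies to each Dixmier algebra quantizing $\K[\widetilde O]$, see
\cite{Lo4}, and to each connected reductive subgroup
$G\subset\widetilde G$.

\begin{Cor}
Under the assumptions of Theorem \ref{Thm:filt} the following hold.
\begin{enumerate}
\item The center of $A^G$ is a finitely generated normal domain. It
depends only on the Hamiltonian variety $X$, not on the quantization.
\item If $X^{reg}$ has no nontrivial finite \'etale coverings, then
the center is a polynomial algebra in $\dim\a_X$ variables.
\item $A^G$ is commutative if and only if $\K[X]^G$ is Poisson
commutative. In this case $A^G\cong\K[\a_X]^{W_X}$.
\end{enumerate}
\end{Cor}
\begin{proof}
Assertions 1 and 3 are immediate from the theorem. For assertion 2,
combine Corollary \ref{Cor:div} with Chevalley's theorem on reflection
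groups.
\end{proof}

We finish with the fourth invariant of \cite{Lo1}. Let $X$ be as in
Section \ref{SECTION_crossec}. The eigenfunctions in $\Kt$ span an
$\X_X$-graded ring. It is a ring of Laurent polynomials over a field,
and its fraction field is $\Kt$. So the torus
$T_X=\operatorname{Hom}(\X_X,\K^\times)$ acts on $\Kt$, and
$T_X^{W_X}$ acts on $K$. Following \cite{Lo1}, Sections 5 and 6, we
define the \emph{root lattice} $\Lambda_X\subset\X_X$ as the
annihilator of the group of those elements of $T_X^{W_X}$ that
preserve $R$. For cotangent bundles the next statement is due to Knop,
\cite{Kn2}.

\begin{Prop}
There is a reduced root system $\Delta_X\subset\X_X$, whose
reflections are exactly the reflections in $W_X$, such that
$$\Lambda_X=\Z\Delta_X+\sum_{w\in W_X}(1-w)\X_X.$$
If $W_X$ is generated by reflections, then $\Lambda_X=\Z\Delta_X$.
\end{Prop}
\begin{proof}
We may assume that $\dim\a>0$. Let $\widetilde R$ be the integral
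closure of $R$ in $\Kt$. It lies in the graded ring above, since that
ring is normal. For a prime divisor $Y\subset\a$ put
$\widetilde R_Y=\widetilde R\,\OO_{\a,Y}$. This ring is cut out by the
valuations $v$ of Section \ref{SECTION_div} whose center is $Y$ or
$\a$. By Proposition \ref{Prop:div},
$\widetilde R=\bigcap_Y\widetilde R_Y$. So an element of $T_X^{W_X}$
preserves $R$ if and only if it preserves every $\widetilde R_Y$.

Let $\ell$ be a coordinate whose restriction to $\a$ is invariant
under the pointwise stabilizer of $Y$ in $W_X$. For each of the
valuations just mentioned, $\ell(\lambda)\in\OO$, and the valuation
ring of $\Kt$ is $\Kt\cap\OO[y]$ with $y$ a local equation of $Y$. As
$\{\ell(\lambda),y\}=0$, the derivation $\{\ell(\lambda),\cdot\}$
preserves $\widetilde R_Y$. Hence so does the corresponding
one-parameter subgroup of $T_X$.

Thus $T_X$ preserves $\widetilde R_Y$ unless $Y$ is the mirror of a
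reflection $s\in W_X$. In that case $(T_X^s)^\circ$ preserves it. The
stabilizer of $\widetilde R_Y$ in $T_X^s$ is then the kernel of a
nonzero character $\alpha_s$, unique up to sign, with
$(1-s)\X_X\subset\Z\alpha_s$. The set $\Delta_X=\{\pm\alpha_s\}$ is
$W_X$-stable, so these inclusions make it a root system. Both formulas
for $\Lambda_X$ follow.
\end{proof}

\end{document}
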